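\documentclass[12pt]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}

\title{A Counting Proof for the Approximation Ratio of the 2-Opt Heuristic for the Metric Traveling Salesman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The 2-Opt heuristic shortens a traveling salesman tour by exchanging two edges at a time.
Hougardy, Zaiser, and Zhong showed, by packing regions into a torus, that its approximation
ratio on metric instances with $n$ cities is $\sqrt{n/2}$.
We give a short proof that uses no geometry and only adds up 2-optimality conditions and
triangle inequalities. It also shows that the ratio $\sqrt{n/2}$ is attained only if $n$ is twice a square.
\end{abstract}

{\small\textbf{keywords:} traveling salesman problem; metric TSP; 2-Opt; double counting}

\section{Introduction}

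The metric Traveling Salesman Problem (TSP) asks for a shortest tour through $n$ cities whose
distances obey the triangle inequality. The problem is NP-hard~\cite{Kar1972}.
Christofides' algorithm~\cite{Chr1976} approximates it within a factor of $3/2$, and Karlin, Klein,
and Oveis Gharan~\cite{KKO2021} achieved a slightly smaller factor.

In practice, tours are often computed by local search. The basic method of this kind is the
\emph{2-Opt heuristic}, which keeps exchanging two tour edges for two new ones while this
shortens the tour. The tours at which it can stop are called \emph{2-optimal}.

The worst case of this heuristic was determined in several steps.
A construction of Plesn\'\i k~\cite{Ple1987} from 1987 gives 2-optimal tours that exceed the
optimum by a factor of $\sqrt{n/8}$. An upper bound of $4\sqrt n$ followed in 1999, due to
Chandra, Karloff, and Tovey~\cite{CKT1999}, and Levin and Yovel~\cite{LY2013} extracted
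$2\sqrt{2n}$ from the same argument in 2013.
In 2019, Hougardy, Zaiser, and Zhong~\cite{HZZ2020} closed the gap.
The purpose of this note is a simpler proof of their theorem:

\begin{theorem}[Hougardy, Zaiser, and Zhong]
\label{thm:main}
In a metric TSP instance with $n$ cities, no 2-optimal tour is more than $\sqrt{n/2}$ times as long
as a shortest tour. This factor is attained whenever $n=2k^2$ for an integer $k\ge 2$.
\end{theorem}

Every 2-optimal tour is a possible starting tour, and hence a possible output, of the heuristic.
So the theorem can be restated as follows:

\begin{corollary}
On metric instances with $n$ cities, $\sqrt{n/2}$ is a tight bound on the approximation ratio of the
2-Opt heuristic.
\end{corollary}

The proof in~\cite{HZZ2020}, which is the only earlier proof of the sharp upper bound that we know,
is geometric. It embeds a shortest tour into a circle and assigns a region of a torus to each edge
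of the 2-optimal tour. It then shows that these regions are disjoint, computes their areas, and passes
from squared lengths to lengths by the inequality of arithmetic and quadratic means.
Our proof needs none of these steps. We write down one linear inequality for each block of
about $\sqrt{2n}$ consecutive cities of a shortest tour and add these $n$ inequalities.
The resulting factor is at most $\sqrt{n/2}$, and strictly smaller unless $n$ is twice a square.

Section~\ref{sec:notation} fixes the notation, and Section~\ref{sec:upper} proves the upper bound.
Section~\ref{sec:lower} completes the proof of Theorem~\ref{thm:main} with a short derivation of the
tight instances of~\cite{HZZ2020} from Euler circuits.

\section{Metric TSP and 2-Optimal Tours}
\label{sec:notation}

An instance of the metric TSP consists of a set $V$ of $n\ge 3$ cities and a symmetric function
$c:V\times V\to\mathbb{R}_{\ge 0}$ with $c(x,x)=0$ and
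\[ c(x,z)\le c(x,y)+c(y,z)\qquad\text{for all } x,y,z\in V. \]
As in~\cite{HZZ2020}, different cities may have distance $0$.
A \emph{tour} $T$ is an oriented cycle through all cities, and its \emph{length} $c(T)$ is the sum of
the lengths of its edges. By the triangle inequality, every path is at least as long as the distance
between its ends.

Let $T'$ be a tour, and write $s(v)$ for the \emph{successor} of the city $v$ on $T'$.
A \emph{2-change} removes two edges $(u,s(u))$ and $(v,s(v))$ and joins $u$ to $v$ and $s(u)$ to
$s(v)$. After one of the two remaining paths is reversed, the result is again a tour.
The tour $T'$ is \emph{2-optimal} if no 2-change shortens it, that is, if
\begin{equation}
\label{eq:2opt}
c(u,s(u))+c(v,s(v))~\le~ c(u,v)+c(s(u),s(v))\qquad\text{for all } u\ne v.
\end{equation}
If the two edges share a city, then the two sides of~\eqref{eq:2opt} are equal, so such pairs need not be
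excluded.

\section{The Upper Bound}
\label{sec:upper}

Chandra, Karloff, and Tovey~\cite{CKT1999} observed that long edges of a 2-optimal tour whose tails are
close together must have heads that are far apart, which makes every tour long.
Inequality~\eqref{eq:block} below is a form of this observation that needs no thresholds for ``long'' and
``close''. We apply it to a fixed \emph{number} of consecutive cities of a shortest tour, whatever their
distances are. Grouping edges by their tails and sorting each group by the heads is a discrete analogue of
Few's strip method~\cite{Few1955}, and averaging over all positions on a tour is familiar from
tour partitioning~\cite{HR1985}. Another argument that depends only on the order of the cities appears in
work of Zhao and Xiao on dial-a-ride problems~\cite[Lemma~3]{ZX2026}; combined with~\eqref{eq:2opt}, it gives
the factor $2\sqrt{n-1}$. None of these results is needed in the proof.

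\begin{theorem}
\label{thm:upper}
If $T$ is a shortest tour and $T'$ is a 2-optimal tour of a metric TSP instance with $n$ cities, then
$c(T')\le\sqrt{n/2}\cdot c(T)$.
\end{theorem}

\begin{proof}
Name the cities by the residues modulo $n$, in the order in which $T$ visits them. Successors always
refer to $T'$. Put $r:=\sqrt{n/2}$, $k:=\lfloor r\rfloor\ge 1$, and $m:=2k+1$.
Then $m\le n$, since $m=3$ if $k=1$, and $m\le 2k^2\le n$ otherwise.

Fix a city $p$. List the $m$ distinct cities $p-k,\dots,p+k$ as $u_1,\dots,u_m$ in such a way that $T$ visits
$s(u_1),\dots,s(u_m)$ in this order, and let $u_{m+1}:=u_1$.
By~\eqref{eq:2opt} and the triangle inequality,
\[ c(u_i,s(u_i))+c(u_{i+1},s(u_{i+1}))\le c(p,u_i)+c(p,u_{i+1})+c(s(u_i),s(u_{i+1})). \]
Add these inequalities for $i=1,\dots,m$. The last terms sum to at most $c(T)$, because $T$ splits into
$m$ paths, the $i$-th of which leads from $s(u_i)$ to $s(u_{i+1})$. Hence
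\begin{equation}
\label{eq:block}
2\sum_{j=-k}^{k} c(p+j,\,s(p+j))~\le~ 2\sum_{j=-k}^{k} c(p,\,p+j)~+~c(T).
\end{equation}

Now add~\eqref{eq:block} over all $n$ cities $p$. For each fixed $j$ we have
\[ \sum_p c(p+j,\,s(p+j))=c(T')\qquad\text{and}\qquad \sum_p c(p,\,p+j)\le |j|\cdot c(T). \]
The inequality holds because $p$ and $p+j$ are joined by a path of $|j|$ edges of $T$, and each edge of $T$
lies on exactly $|j|$ of these $n$ paths. As $\sum_{j=-k}^k|j|=k(k+1)$, we obtain
\[ 2(2k+1)\cdot c(T')~\le~\bigl(2k(k+1)+n\bigr)\cdot c(T). \]
This proves the theorem, since $n=2r^2$ and $k\le r<k+1$ give
\begin{equation}
\label{eq:factor}
\frac{2k(k+1)+n}{2(2k+1)}~=~r-\frac{(r-k)(k+1-r)}{2k+1}~\le~r.
\end{equation}
\hfill\qed
\end{proof}

The inequality in~\eqref{eq:factor} is strict unless $r=k$. Thus the ratio $\sqrt{n/2}$ can occur only
for $n=2k^2$.

\section{The Lower Bound}
\label{sec:lower}

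It remains to show that the ratio does occur for these $n$. We use the instances of Hougardy, Zaiser, and
Zhong~\cite{HZZ2020}. They list the distances and the tour edges explicitly and check the required
properties from these lists. We read both off an Euler circuit, a device that Chandra, Karloff, and
Tovey~\cite{CKT1999} used in their lower bounds for larger exchanges (see also Zhong~\cite{Zho2020}).
The triangle inequality is then automatic, and 2-optimality follows from parity.

\begin{theorem}
\label{thm:lower}
For every integer $k\ge 2$ there is a metric TSP instance with $n=2k^2$ cities that has a shortest tour
$T$ of length $2k$ and a 2-optimal tour $T'$ of length $2k^2=\sqrt{n/2}\cdot c(T)$.
\end{theorem}

\begin{proof}
Let $d$ be the shortest path distance in the complete bipartite graph $K_{k,k}$ with unit edge lengths.
Replace each edge by two opposite arcs. The resulting digraph is connected and all its in- and
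out-degrees equal $k$. So it has an Euler circuit, i.e., a closed walk $x_1,\dots,x_n,x_{n+1}=x_1$ that uses
each of its $n=2k^2$ arcs exactly once. Take cities $1,\dots,n$ and place city $i$ at the vertex $x_i$, so that
$c(i,j):=d(x_i,x_j)$. This is a metric instance.

Let $T'$ visit the cities in the order $1,\dots,n$. All its edges have length~$1$, so $c(T')=2k^2$.
For two cities $i\ne j$, condition~\eqref{eq:2opt} reads
\[ 2~\le~ d(x_i,x_j)+d(x_{i+1},x_{j+1}). \]
The right-hand side is positive, because the arcs $(x_i,x_{i+1})$ and $(x_j,x_{j+1})$ are different.
It is even, because $x_i$ and $x_j$ lie on the same side of $K_{k,k}$ exactly if $x_{i+1}$ and $x_{j+1}$ do.
Hence $T'$ is 2-optimal.

Each of the $2k$ vertices of $K_{k,k}$ carries a city, so every tour has length at least $2k$.
A tour $T$ of exactly this length follows a Hamiltonian cycle of $K_{k,k}$ and, at each vertex, visits all
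cities placed there.
\hfill\qed
\end{proof}

\end{document}
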